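\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Csum}{C_{\text{sum}}}
\newcommand{\Ctin}{C_{\text{TIN}}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\E}{\mathbf{E}}
\begin{document}

\title{A Data Processing Proof of the Sum Capacity of the Gaussian Interference Channel in the Low Interference Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given that treating interference as noise is sum-rate optimal for the two-user Gaussian interference channel throughout the low interference regime. The converse splits the receiver noise into three pieces and applies the data processing inequality three times at each receiver. It needs no extremal entropy inequality, no single-letterization and no search over genie parameters.
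\end{abstract}

%-------------------------------------------------------------------------
\section{Introduction}
A receiver that hears a weak interferer is usually designed to ignore the interferer's codebook. On the two-user Gaussian interference channel, this practice is known to lose nothing in sum rate when the cross gains are small enough. Why is that so, and how much machinery does it take to see it? In this paper, we show that the data processing inequality and one covariance computation are enough.

The early capacity results for this channel concern strong interference \cite{HK1981,Sato1981} and one-sided interference \cite{Sason2004}. Etkin, Tse and Wang \cite{ETW} later located the capacity region to within one bit, using a genie that gives each receiver a noisy copy of its own signal. By correlating the genie's noise with the receiver's, Annapureddy and Veeravalli \cite{AV}, Shang, Kramer and Chen \cite{SKC}, and Motahari and Khandani \cite{MK} independently found the exact sum capacity in a \emph{low interference} regime. Their method has become the standard one \cite[Ch.~6]{EK}, and it continues to be used for other channels \cite{Qu}.

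A separate line of work measures a signal by its relative entropy from a Gaussian. This is classical for additive noise channels \cite{Ihara}, and it was used for the corner points of the interference channel in \cite{PW,Rioul}. In particular, Rioul \cite[Lemma~4]{Rioul} observed that data processing for this divergence can replace the entropy power inequality at Sato's corner point of the one-sided channel.

Here we use the same measure for the two-sided channel. A user gains over the Gaussian rate to the extent that its interference plus noise is non-Gaussian, and loses to the extent that its output is non-Gaussian. We prove that in the low interference regime the two gains never exceed the two losses. The theorem belongs to \cite{AV,SKC,MK}, and our auxiliary signal is one of their genie signals (see Remark~\ref{rem_genie}). The contribution is the direct comparison of gains and losses, which removes the optimization of the genie-aided channel.

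%-------------------------------------------------------------------------
\section{Interference Channel Model}
Over a block of $n$ symbols, the inputs $X_1,X_2\in\mathbb{R}^n$ produce the outputs
\begin{equation}
\begin{aligned}
Y_1&=X_1+V_1, &\qquad V_1&=h_{12}X_2+Z_1,\\
Y_2&=X_2+V_2, & V_2&=h_{21}X_1+Z_2.
\end{aligned}
\label{model}
\end{equation}
The gains $h_{12},h_{21}$ are real and of either sign. The noises $Z_1,Z_2$ are independent $\mathcal{N}(0,I_n)$ vectors, independent of the inputs. The users have independent uniform messages of rates $R_1,R_2$, and every codeword of user $i$ has energy at most $nP_i$, with $P_i>0$. The sum capacity $\Csum$ is the supremum of $R_1+R_2$ over sequences of codes whose average error probabilities vanish. Logarithms are natural. Put
\[
N_1=1+h_{12}^2P_2,\qquad N_2=1+h_{21}^2P_1 .
\]
Random Gaussian codebooks, with interference treated as noise, give the standard lower bound \cite[Ch.~6]{EK}
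\begin{equation}
\Csum\ge\Ctin:=\sum_{i=1}^2\frac12\log\left(1+\frac{P_i}{N_i}\right)
\label{tin}
\end{equation}
for all gains. Only the converse is at issue.

\subsection{Notation}
Throughout, $X_1$ and $X_2$ are independent and have finite second moments. A \emph{noise of variance $t\ge0$} is an $\mathcal{N}(0,tI_n)$ vector independent of the inputs. If $T$ is a linear function of the inputs and of independent noises, $T_G$ denotes the same function with the inputs replaced by independent $X_{iG}\sim\mathcal{N}(0,P_iI_n)$. We write $\ent$ for differential entropy, and
\[
D(T)=D(P_T\,\|\,P_{T_G})
\]
for the relative entropy of $T$ from its Gaussian version. For a pair, $D(T,U)$ is the relative entropy of the joint laws. We use three textbook facts.
\begin{itemize}
\item[(i)] \emph{Data processing.} If $T'$ is a linear function of $T$ and of noises that do not enter $T$, then $D(T')\le D(T)$.
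\item[(ii)] \emph{Chain rule.} If $T_G$ and $U_G$ are independent, then
\[
D(T,U)=D(T)+D(U)+I(T;U).
\]
\item[(iii)] \emph{Gaussian density.} If $T_G\sim\mathcal{N}(0,\sigma^2I_n)$, $\sigma^2>0$, then
\[
D(T)=\ent(T_G)-\ent(T)+\frac{\E\|T\|^2-n\sigma^2}{2\sigma^2}.
\]
\end{itemize}
Facts (i) and (ii) hold in $[0,\infty]$ and do not require densities. By (iii), $D(cX_i+W)$ is finite when the noise $W$ has positive variance, because $\ent(cX_i+W)\ge\ent(W)$.

%-------------------------------------------------------------------------
\section{Symmetric Interference Channel}
We begin with $P_1=P_2=P$ and $h_{12}=h_{21}=h$, and write $N=1+h^2P$.

\begin{theorem}[{\cite[Theorem~1]{AV}}]
\label{thm_sym}
If
\begin{equation}
|h+h^3P|\le\tfrac12,
\label{cond_sym}
\end{equation}
then treating interference as noise is sum-rate optimal, and
\[
\Csum=\log\left(1+\frac{P}{1+h^2P}\right).
\]
\end{theorem}

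\subsection{Existing Proofs}
The proofs known to us \cite{AV,SKC,MK,AVjournal,EK} give receiver $i$ a signal $S_i$ and then solve the genie-aided channel. This takes four steps.
\begin{enumerate}
\item Show that i.i.d.\ Gaussian inputs maximize $\ent(Y_i|S_i)$, using the conditional maximum entropy theorem and a concavity or time-sharing argument.
\item Show that they also maximize $\ent(S_1)-\ent(Y_2|S_2,X_2)$, using the worst case noise lemma \cite{DC} or the extremal inequality of \cite{LV}.
\item Determine when $S_i$ is of no help with Gaussian inputs.
\item Find genie parameters, four in general, that meet the conditions of steps 2 and 3 together.
\end{enumerate}
Two economies are available. The journal paper \cite{AVjournal} derives step 2 from the lemma behind step 1. The parameters of \cite{SKC} make the difference in step 2 constant, at the cost of solving coupled quadratic equations. Steps 1, 3 and 4 remain in both cases. In the proof below, data processing does the work of steps 1 and 2, step 3 shrinks to the identity $cN_1-cN_1=0$, and there is nothing to solve in step 4.

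\subsection{Proof of Theorem~\ref{thm_sym}}
The proof has two lemmas. Neither uses symmetry, so we state both for the general channel \eqref{model}.

\subsubsection{From Rates to Divergences}
The first lemma expresses the converse as a comparison of gains and losses.

\begin{lemma}[Reduction]
\label{lem_reduction}
Suppose that, for every block length and all independent inputs,
\begin{equation}
D(V_1)+D(V_2)\le D(Y_1)+D(Y_2).
\label{key}
\end{equation}
Then $\Csum=\Ctin$.
\end{lemma}

\begin{IEEEproof}
For a reliable sequence of codes, Fano's inequality gives
\[
n(R_1+R_2-\epsilon_n)\le I(X_1;Y_1)+I(X_2;Y_2),\qquad\epsilon_n\to0 .
\]
Subtract from each input its mean. This changes neither mutual information and does not increase $\E\|X_i\|^2$. Then append one channel use, in which user $i$ sends an independent zero-mean Gaussian symbol of variance $(n+1)P_i-\E\|X_i\|^2$. This cannot decrease either mutual information. The inputs now have zero mean and full power, so $Y_i$ and $V_i$ have the same expected energy as $Y_{iG}$ and $V_{iG}$. By (iii),
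\[
\begin{split}
I(X_i;Y_i)&=\ent(Y_i)-\ent(V_i)\\
&=\frac{n+1}{2}\log\left(1+\frac{P_i}{N_i}\right)+D(V_i)-D(Y_i).
\end{split}
\]
Adding over $i$ and using \eqref{key}, we get $n(R_1+R_2-\epsilon_n)\le(n+1)\Ctin$. Let $n\to\infty$ and recall \eqref{tin}.
\end{IEEEproof}
\smallskip

\subsubsection{Splitting the Noise}
The second lemma compares the gain and the loss at one receiver, up to one term for each input.

\begin{lemma}[Exchange]
\label{lem_exchange}
Let $c\ge0$, and let $W$ and $W'$ be noises of variances $cN_1$ and $t$, where $cN_1+t\le1$. Then
\begin{equation}
D(cX_1+W)+D(V_1)\le D(Y_1)+D(|h_{12}|X_2+W').
\label{exchange}
\end{equation}
The same holds with the two users interchanged.
\end{lemma}

\begin{IEEEproof}
Each term depends only on the law of its own argument, so we may take
\[
Z_1=W+W'+W''
\]
with independent pieces, $W''$ having variance $1-cN_1-t$. Put
\[
U=W-cV_1 .
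\]
In each coordinate, the covariance of $U_G$ and $V_{1G}$ is $cN_1-cN_1=0$. Also $U_G$ does not involve $X_{1G}$. These vectors are jointly Gaussian with independent coordinates, so $U_G$ is independent of $V_{1G}$ and of $Y_{1G}$, and (ii) applies to both pairs.

First, $cX_1+W=cY_1+U$. By (i) and (ii),
\begin{equation}
D(cX_1+W)\le D(Y_1)+D(U)+I(Y_1;U).
\label{dp1}
\end{equation}
Second, $Y_1=V_1+X_1$ with $X_1$ independent of $(V_1,U)$. By data processing for mutual information,
\begin{equation}
I(Y_1;U)\le I(V_1;U).
\label{dp2}
\end{equation}
Third, $(V_1,U)$ is a linear function of $h_{12}X_2+W'$ and the noises $W,W''$. By (ii) and (i),
\begin{equation}
D(V_1)+D(U)+I(V_1;U)\le D(h_{12}X_2+W').
\label{dp3}
\end{equation}
Add $D(V_1)$ to both sides of \eqref{dp1}, and apply \eqref{dp2} and then \eqref{dp3}. This gives \eqref{exchange}; the sign of $h_{12}$ is immaterial because $W'$ is symmetric and $D(-T)=D(T)$.
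\end{IEEEproof}
\smallskip

Condition \eqref{cond_sym} says that $|h|N+|h|N\le1$. We may therefore apply Lemma~\ref{lem_exchange} at both receivers with $c=|h|$ and $t=|h|N$. Write $d_i=D(|h|X_i+W)$, where $W$ has variance $|h|N$. Then
\[
\begin{split}
d_1+D(V_1)&\le D(Y_1)+d_2,\\
d_2+D(V_2)&\le D(Y_2)+d_1 .
\end{split}
\]
The $d_i$ are finite (they vanish if $h=0$), so they cancel in the sum. What is left is \eqref{key}, and Lemma~\ref{lem_reduction} gives Theorem~\ref{thm_sym}.
\smallskip

\begin{remark}
\label{rem_genie}
The signal $S_1=cX_1+W$ is a smart genie in the sense of \cite{AV}, with correlation $\rho=\sqrt{cN_1}$. The slack in \eqref{dp2} equals $I(X_1;S_1|Y_1)$, the information that this genie would add. The cancellation of one term for each input across the two receivers goes back to \cite{ETW}. The saving comes from measuring every term against its Gaussian version from the start, so that no genie-aided rate has to be maximized or evaluated.
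\end{remark}

\subsection{Geometric Interpretation}
Regard one coordinate of each Gaussian variable as a vector, with covariance as the inner product. The piece $W$ is one of the orthogonal components of $V_{1G}$ and carries the fraction $c$ of its variance. Its projection on $V_{1G}$ is therefore $cV_{1G}$, and $U_G$ is the perpendicular. After $cX_{1G}$ is added, the projection on $Y_{1G}$ is $cY_{1G}$, with the \emph{same} perpendicular $U_G$. This is why $D(U)$ appears in both \eqref{dp1} and \eqref{dp3}. Each receiver needs one piece of noise for its own input and one for the other input, and the low interference condition says that both pieces fit into a noise of unit variance.

\subsection{The Inequality when \eqref{cond_sym} Does Not Hold}
Inequality \eqref{key} fails as soon as \eqref{cond_sym} does. Take $X_1\sim\mathcal{N}(x,PI_n)$ and $X_2\sim\mathcal{N}(-\operatorname{sgn}(h)x,PI_n)$ with $x\ne0$. For $i=1,2$,
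\[
\begin{split}
D(Y_i)-D(V_i)&=\frac{\|x\|^2}{2}\left(\frac{(1-|h|)^2}{P+N}-\frac{h^2}{N}\right)\\
&=\frac{\|x\|^2\,(1-2|h|N)}{2N(P+N)},
\end{split}
\]
which is negative exactly when $|h|N>\frac12$. Abbe and Zheng \cite{AZ} met the same threshold in a local analysis along Hermite polynomials. The example says nothing about the sum capacity beyond the threshold, since Lemma~\ref{lem_reduction} uses \eqref{key} only for centered inputs. We do not treat the upper bound that \cite{AV} gives in that range.

%-------------------------------------------------------------------------
\section{Asymmetric Interference Channel}
\begin{theorem}[{\cite[Theorem~3]{AV}, \cite{SKC,MK}}]
\label{thm_asym}
If
\begin{equation}
|h_{12}|(1+h_{21}^2P_1)+|h_{21}|(1+h_{12}^2P_2)\le1,
\label{cond_asym}
\end{equation}
then treating interference as noise is sum-rate optimal, and
\[
\Csum=\frac12\log\left(1+\frac{P_1}{1+h_{12}^2P_2}\right)+\frac12\log\left(1+\frac{P_2}{1+h_{21}^2P_1}\right).
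\]
\end{theorem}

\begin{IEEEproof}
Let $W_1$ and $W_2$ be noises of variances $|h_{21}|N_1$ and $|h_{12}|N_2$. By \eqref{cond_asym}, these variances add up to at most one. Put
\[
d_1=D(|h_{21}|X_1+W_1),\qquad d_2=D(|h_{12}|X_2+W_2).
\]
Each $d_i$ is finite, since either $W_i$ has positive variance or the argument is identically zero. Apply Lemma~\ref{lem_exchange} at receiver 1 with $(c,W,W')=(|h_{21}|,W_1,W_2)$, and at receiver 2 with $(c,W,W')=(|h_{12}|,W_2,W_1)$. This gives
\[
\begin{split}
d_1+D(V_1)&\le D(Y_1)+d_2,\\
d_2+D(V_2)&\le D(Y_2)+d_1 .
\end{split}
\]
Adding yields \eqref{key}, and Lemma~\ref{lem_reduction} applies.
\end{IEEEproof}
\smallskip

\begin{remark}
In \cite[Theorem~3]{AV}, the hypothesis is that $|h_{12}|N_2\le\rho_2\sqrt{1-\rho_1^2}$ and $|h_{21}|N_1\le\rho_1\sqrt{1-\rho_2^2}$ for some $\rho_1,\rho_2\in[0,1]$. The right sides add up to at most one by the Cauchy--Schwarz inequality. That hypothesis therefore implies \eqref{cond_asym}, and Theorem~\ref{thm_asym} covers the whole regime.
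\end{remark}
\smallskip

\begin{remark}
Pieces of variance zero are allowed in Lemma~\ref{lem_exchange}. Hence equality in \eqref{cond_asym} and the one-sided channel $h_{12}=0$, $|h_{21}|\le1$ need no limiting argument.
\end{remark}

%-------------------------------------------------------------------------
\section{Conclusion}
We reduced the low interference converse to one inequality: the two outputs are together at least as far from Gaussian as the two interference-plus-noise signals. We proved it by splitting the noise and applying data processing, with the threshold entering only as the requirement that the pieces fit. For the symmetric channel, the inequality holds for all inputs exactly up to that threshold. A proof along these lines for a larger regime would have to use more about the inputs, for instance that they can be centered.

\end{document}
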